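\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
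\DeclareMathOperator{\Alb}{Alb}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title{Non--cyclic triple planes with large irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non--cyclic triple plane whose irregularity exceeds an absolute constant is composed with a pencil, whatever the degree and the singularities of its branch curve. The proof applies to triple covers of any ruled surface, and yields a rigidity theorem for trigonal curves in abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Deciding which multiple planes are irregular is an old problem in the theory of surfaces. For double planes it was solved by de Franchis \cite{dF}: all holomorphic $1$--forms come from a double cover of $\bbP^1$, pulled back by a pencil of plane curves. Comessatti \cite{Co} (see also \cite{CC}) showed that an irregular cyclic triple plane either arises in the same way from a triple cover of $\bbP^1$, or has Albanese variety a power of the elliptic curve $E_0$ with $j=0$.

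In the non--cyclic case, Pompilj \cite{P} described the triple planes that carry an irrational pencil. Ciliberto and Miranda \cite{CM} reprove his theorem and use it in their classification of triple planes with branch curve of degree at most $10$. Lee and Zhang \cite{LZ} apply it to the degree of irrationality of elliptic surfaces. The theorem says nothing about irregular triple planes without irrational pencils, and these do exist. For instance, an abelian surface is birational to a triple plane if and only if it has a polarization of type $(1,1)$, $(1,2)$, $(1,3)$ or $(1,6)$ \cite{HJY}. To our knowledge, no bound for the irregularity of such triple planes was known. We prove the following analogue of de Franchis' theorem.

\begin{theorem}\label{thm:plane}
There is an absolute constant $q_0$ such that every non--cyclic triple plane of irregularity $q>q_0$ is birational to the pull--back of a trigonal curve of genus $q$ by a pencil of plane curves. In particular, its branch curve is contained in at most $2q+4$ curves of that pencil.
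\end{theorem}

Only one pencil of lines is used in the proof, so the result extends to ruled surfaces.

\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ with the following property. Let $\Gamma$ be a smooth projective curve and $\pi:X\dashrightarrow S=\bbP^1\times\Gamma$ a rational map of degree $3$ from a smooth projective surface, such that the preimage of a general ruling is irreducible. If $q:=q(X)-q(S)>q_0$, then either:
\begin{itemize}
\item[(i)] $\pi$ is birational to the pull--back of a triple cover $\Gamma_0\to\bbP^1$, with $\Gamma_0$ of genus $q$, by a rational map $S\dashrightarrow\bbP^1$; or
\item[(ii)] $\pi$ is cyclic, and the connected kernel of $\Alb(X)\to\Alb(S)$ is isogenous to $E_0^q$.
\end{itemize}
\end{theorem}

The number $q$ is the relative irregularity of the trigonal fibration $X\to\Gamma$. The general bounds for the relative irregularity of a non--isotrivial fibration of genus $g$, such as Xiao's $q\leq(5g+1)/6$ \cite{X} and the bound by $g$ minus the Clifford index \cite{BGN}, grow with $g$. Apart from the cases (i) and (ii), Theorem \ref{thm:main} gives a bound independent of $g$.

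Pirola proved that hyperelliptic curves in abelian varieties are rigid up to translation \cite{Pi1}, and that curves of genus $4$ can move in an abelian threefold \cite{Pi2}. We deduce that trigonal curves become rigid in large dimension, except possibly in abelian varieties isogenous to powers of $E_0$ (Corollary \ref{cor:rigid}). For trigonal curves in \emph{generic} abelian varieties see \cite{AP}.

The constant $q_0$ is effective, but we have not computed it. In Theorem \ref{thm:main} it is at least $9$ (Example \ref{ex:nine}). We do not bound $q$ in the cyclic case (ii).

The paper is organized as follows. Section \ref{sec:prel} fixes notation and disposes of the covers whose $1$--forms are all proportional. In Section \ref{sec:net} we show that in the other non--cyclic cases the Albanese map satisfies a second order equation, determined by one algebraic function $\lambda$. In Section \ref{sec:branch} a Pl\"ucker formula shows that, for large $q$, this equation has few singular curves and most of the branch curve is characteristic. In Section \ref{sec:eq} we turn these estimates into an exact differential equation for $\lambda$. In Section \ref{sec:zeros} we find that, near the zeros of $\lambda$, the leading terms of the Albanese map are algebraic hypergeometric functions. There are few of these, and the theorems follow. Section \ref{sec:appl} contains applications and an example.

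Several tools are borrowed. The vanishing of traces of $2$--forms is used as in \cite{Mu,AP}. Conjugate nets, their Laplace sequences and the Euler--Poisson--Darboux equation are classical \cite{Da}. Computing modulo ``small functions'' is a device from Nevanlinna theory (see e.g.\ \cite{St}). The last step is the easy part of Schwarz's classification \cite{S}.

\section{Preliminaries and notation}\label{sec:prel}

\subsection{General facts}
We work over $\bbC$. A \emph{triple plane} is a finite morphism of degree $3$ from an irreducible normal surface to $\bbP^2$. Its irregularity is that of a desingularization. A triple cover is \emph{cyclic} if it is Galois. By Bertini's theorem, the lines through a general point turn a triple plane into a map as in Theorem \ref{thm:main}, with $\Gamma=\bbP^1$. So Theorem \ref{thm:plane} follows from Theorem \ref{thm:main} and the Riemann--Hurwitz formula for $\Gamma_0\to\bbP^1$.

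Let $\pi$ be as in Theorem \ref{thm:main}. In case (i) we say that $\pi$ is \emph{composed with a pencil}. We write $K=\bbC(S)$, $\ell$ for a general ruling $\bbP^1\times\{\mathrm{pt}\}$, and $Y\to S$ for a smooth equivariant model of the Galois closure. Let $V\subset H^0(X,\Omega^1_X)$ be the space of forms of trace zero, so that $\dim V=q$. We assume $q\geq2$.

\begin{lemma}\label{lem:cdf}
If the conjugates on $Y$ of the forms of $V$ have pairwise zero wedge product, then $\pi$ is composed with a pencil.
\end{lemma}

\begin{proof}
By the Castelnuovo--de Franchis theorem these forms are pulled back by a fibration $Y\to\Gamma'$. The Galois group $G$ acts on $\Gamma'$, faithfully because it acts faithfully on the forms. So $\pi$ is the pull--back of $\Gamma_0:=\Gamma'/\mathrm{Gal}(Y/X)\to\Gamma'/G$. The preimage of $\ell$ is irreducible, hence $\ell$ dominates $\Gamma'/G$, which is therefore rational. It follows that $V=H^0(\Gamma_0,K_{\Gamma_0})$.
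\end{proof}

If $\pi$ is cyclic, then $V=V_1\oplus V_2$ is the sum of two eigenspaces, and $V_1\wedge V_2=0$ because $p_g(S)=0$. If both are non--zero, Lemma \ref{lem:cdf} applies. Otherwise $\bbZ/3$ acts by scalars on the tangent space of the connected kernel of $\Alb(X)\to\Alb(S)$, which gives (ii). This is Comessatti's argument. From now on $\pi$ is non--cyclic, so $G=S_3$.

\subsection{The $1$--forms of a non--cyclic cover}
Let $\rho=e^{2\pi i/3}$. For $\alpha\in V$, with conjugates $\alpha^{(1)},\alpha^{(2)},\alpha^{(3)}$ on $Y$, put
\[
A(\alpha)=\alpha^{(1)}+\rho\alpha^{(2)}+\rho^2\alpha^{(3)},\qquad
A'(\alpha)=\alpha^{(1)}+\rho^2\alpha^{(2)}+\rho\alpha^{(3)}.
\]
We regard $A,A'$ as closed holomorphic $1$--forms on $Y$ with values in $V^*$. A $3$--cycle multiplies them by $\rho^{\pm1}$ and $\rho^{\mp1}$. A transposition sends $A$ to $\rho^kA'$ and $A'$ to $\rho^{-k}A$ for some $k$. Also $A(\alpha)+A'(\alpha)=3\alpha^{(1)}$. Hence every non--trivial constant combination of $A$ and $A'$ is injective on $V$, and so its periods span $V^*$.

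\begin{proposition}\label{prop:phi}
Either $\pi$ is composed with a pencil, or $A:T_Y\to V^*$ has generic rank $2$ and $A'=A\circ\Phi$ for an invertible rational endomorphism $\Phi$ of $T_Y$ of trace zero.
\end{proposition}

\begin{proof}
As $p_g(S)=0$, we have $\sum_i\alpha^{(i)}\wedge\beta^{(i)}=0$ for all $\alpha,\beta\in V$. This is equivalent to
\begin{equation}\label{eq:trace}
A(\xi)\wedge A'(\xi')+A'(\xi)\wedge A(\xi')=0\quad\text{in }\textstyle\bigwedge^2V^*
\end{equation}
for all tangent vectors $\xi,\xi'$. The forms $A,A'$ have the same generic rank. If it is $2$, Cartan's lemma shows that they have the same image, so $A'=A\circ\Phi$. Then \eqref{eq:trace} says that $\operatorname{tr}\Phi=0$.

If the rank is $1$, write $A=\bv\,\omega$ and $A'=\bv'\omega'$ with $\omega,\omega'$ scalar forms. If $\omega\wedge\omega'=0$, apply Lemma \ref{lem:cdf}. Otherwise \eqref{eq:trace} allows us to take $\bv'=\bv$. Then $dA=dA'=0$ gives $d\bv\equiv0$ modulo $\bv$. So the line spanned by $\bv$ is constant, contradicting $q\geq2$.
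\end{proof}

In Sections \ref{sec:net}--\ref{sec:zeros} we assume that the second case occurs, and we prove that $q$ is bounded.

\subsection{Orders and heights}
Let $s$ be a general affine coordinate on $\bbP^1$, and $t$ a non--constant rational function on $\Gamma$. An irreducible curve is \emph{horizontal} if it dominates $\Gamma$.

Let $Z\to S$ be a generically finite morphism of degree $N$ from a smooth projective surface. Let $D\subset Z$ be horizontal, with ramification index $e$. Near a general point of $D$, functions are Puiseux series in a local equation of the image of $D$. We let $\ord_D$ be the least exponent, that is, $1/e$ times the usual order. We set $\deg D=e\,(D\cdot\ell_Z)/N$, where $\ell_Z$ is the pull--back of $\ell$. The degrees of the curves over a horizontal curve $D_0\subset S$ add up to $D_0\cdot\ell$. The degree of a set of curves is the sum of their degrees.

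For a non--zero rational function $\varphi$ we have $\sum_D\deg D\cdot\ord_D\varphi=0$. Its \emph{height} is
\[
\hgt\varphi=\sum_D\deg D\cdot\max(0,-\ord_D\varphi),
\]
where $D$ runs over the horizontal curves. The height does not depend on $Z$. It is subadditive for sums and products, and invariant under M\"obius transformations. The derivations $\partial_s,\partial_t$ lower $\ord_D$ by at most $1$, and create no new pole along an unramified horizontal curve.

All constants implied by $O(\cdot)$ are absolute. We assume that $q$ exceeds a suitable absolute constant, which will be increased finitely many times.

\section{The conjugate net}\label{sec:net}

Let $\pm\lambda$ be the eigenvalues of $\Phi$, and let $Z\to Y$ be a smooth model of $\bbC(Y)(\lambda)$. Put $\vt=\log\lambda$.

An element of $G$ sends $\Phi$ to $\rho^k\Phi^{\pm1}$, with the sign of the permutation. For a $3$--cycle $\rho^k\neq1$. In particular $\lambda$ is not constant, and the unordered pair of eigendirections of $\Phi$ descends to $S$. It is given there by a quadratic form $\calW$ on $T_S$, defined up to a factor. We call these two directions, and their integral curves, \emph{characteristic}.

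Let $K_1\subset\bbC(Z)$ be the field generated over $K$ by the square root of the discriminant of $\calW$. An automorphism of $Z$ over $K_1$ preserves each characteristic foliation. So it sends $\lambda^3$ to $\lambda^{\pm3}$ and $d\vt$ to $\pm d\vt$.

Take local coordinates $u,v$ such that $\partial_u,\partial_v$ are eigenvectors of $\Phi$ for $\lambda,-\lambda$. If $a,a'$ are local primitives of $A,A'$, then
\begin{equation}\label{eq:CR}
a'_u=\lambda a_u,\qquad a'_v=-\lambda a_v,
\end{equation}
and therefore
\begin{equation}\label{eq:laplace}
2a_{uv}+\vt_va_u+\vt_ua_v=0.
\end{equation}
In terms of $\be_1=\lambda^{1/2}a_u$ and $\be_2=\lambda^{1/2}a_v$, this reads
\begin{equation}\label{eq:dirac}
\partial_v\be_1=-\tfrac12\vt_u\be_2,\qquad \partial_u\be_2=-\tfrac12\vt_v\be_1 .
\end{equation}

The common image of $A$ and $A'$ is $G$--invariant. So it defines a saturated subsheaf $T_1\subset V^*\otimes\calO_S$ of rank $2$. Put $T_0=0$, and for $k\geq1$ let $T_{k+1}$ be the saturation of the span of $T_k$ and its first derivatives. Differentiation induces $\calO_S$--linear maps $T_S\otimes Q_k\to Q_{k+1}$, where $Q_k=T_k/T_{k-1}$. By \eqref{eq:dirac}, $Q_k$ is generically spanned by the classes of $\partial_u^{k-1}\be_1$ and $\partial_v^{k-1}\be_2$. The first class is killed by $\partial_v$ and the second by $\partial_u$.

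\begin{lemma}\label{lem:nondeg}
One has $\vt_u\vt_v\neq0$, and $T_k$ has rank $2k$ whenever $2k\leq q$.
\end{lemma}

\begin{proof}
Suppose $\vt_v=0$. Then the leaves $u=\text{const}$ are components $L$ of the fibres of $\lambda$, and $A'|_L=-\lambda A|_L$. The periods of $A$ and $A'$ on $L$ stay constant as $L$ moves, while $\lambda$ varies. So these periods vanish. Then $a_v=0$, which is impossible as $A$ has rank $2$. Likewise $\vt_u\neq0$. By \eqref{eq:dirac}, it follows that $\be_1(\alpha)$ and $\be_2(\alpha)$ are both non--zero for every non--zero $\alpha\in V$.

Suppose now that $Q_k$ has rank at most $1$ and $T_k\neq V^*\otimes\calO_S$. The subspace $T_k$ is not constant, since $A$ is injective on $V$. So $Q_{k+1}\neq0$. If both generators of $Q_k$ were non--zero, they would be proportional, hence both killed by $\partial_u$ and $\partial_v$, and $Q_{k+1}$ would vanish. So exactly one of them is zero, say the second. Then $\partial_vT_k\subset T_k$.

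The leaves $u=\text{const}$ are therefore algebraic curves $L$, along which $T_k$ is constant. So some $\alpha\neq0$ satisfies $A(\alpha)|_L=0$. By the constancy of periods, the same $\alpha$ works for all nearby leaves. Thus $\be_2(\alpha)=0$, a contradiction.
\end{proof}

\section{The branch curve}\label{sec:branch}

\subsection{A Pl\"ucker formula}
Set
\[
m=\lfloor q/2\rfloor,\qquad \delta=-\deg T_1|_\ell,\qquad \eps=\delta/q .
\]
Normalize $\calW$ along $\ell$ to be a nowhere zero section of $\mathrm{Sym}^2\Omega^1_S|_\ell\otimes\calO_\ell(w)$. Its discriminant is a non--zero section of $\calO_\ell(2w-4)$, so $w\geq2$.

For $1\leq k<m$, the determinant of $T_S\otimes Q_k\to Q_{k+1}$ is a quadratic form $\chi_k$ on $T_S$, with values in $\det Q_{k+1}\otimes(\det Q_k)^{-1}$. In the bases above it is $du\,dv$. So, near $\ell$, $\chi_k$ is $\calW$ times the equation of an effective horizontal divisor $\Delta_k$, and
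\[
\deg Q_{k+1}|_\ell-\deg Q_k|_\ell=w+\Delta_k\cdot\ell .
\]
Define the \emph{weight} of a horizontal curve $D_0\subset S$, and of any curve lying over it, as
\[
\wt(D_0)=\sum_{k=1}^{m-1}(m-k)\ord_{D_0}\Delta_k .
\]
Since $T_m|_\ell$ is a subbundle of a trivial bundle, its degree is at most $0$. This gives
\begin{equation}\label{eq:plucker}
\binom m2w+\sum_{D_0}\deg D_0\cdot\wt(D_0)\leq m\delta .
\end{equation}
In particular $w=O(\eps)$, and hence $1=O(\eps)$.

\begin{lemma}\label{lem:weight}
Let $\bg_1,\bg_2$ be a basis of $T_1$ at a general point of $D_0$. Suppose that $V$ has a basis $\alpha_1,\dots,\alpha_q$ such that $\ord_{D_0}\bg_j(\alpha_i)\geq n_i$ for $j=1,2$, where $n_1\leq\dots\leq n_q$ are real numbers. Then
\[
\wt(D_0)\geq n_1+\dots+n_{2m}-m(m-1).
\]
\end{lemma}

\begin{proof}
Let $\partial$ be a local vector field on which $\calW$ does not vanish. The Wronskian $\bigwedge_{k=0}^{m-1}(\partial^k\bg_1\wedge\partial^k\bg_2)$ vanishes along $D_0$ to order exactly $\wt(D_0)$. Its coordinates are the maximal minors of the matrix $\big(\partial^k\bg_j(\alpha_i)\big)$, whose entries have order at least $n_i-k$.
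\end{proof}

\subsection{Curves of large weight}
In the next two lemmas, $D\subset Z$ is a horizontal curve whose image $D_0$ is not in the discriminant of $\calW$. So $u,v$ can be taken as coordinates on $S$ at a general point of $D_0$.

\begin{lemma}\label{lem:nonchar}
Suppose that $D_0$ is not characteristic, and that a non--trivial constant combination $\Omega$ of $A,A'$ restricts to zero on $D$. Then $\wt(D)\geq\binom m2$.
\end{lemma}

\begin{proof}
Take coordinates $x,y$ on $S$ with $D_0=\{x=0\}$. Let $\bu$ be the local primitive of $\Omega$ that vanishes on $D$. Then $\bu_x,\bu_y$ take values in $T_1$.

Fix $k$ with $1\leq k<m$. The function $\bu$ does not take values in $T_{k-1}$. Otherwise, by analytic continuation, all periods of $\Omega$ would lie in $T_{k-1}$, whereas they span $V^*$. So we can write
\[
\bu=\bu'+x^\mu\bv+(\text{terms of order}>\mu),
\]
where $\mu>0$, the Puiseux series $\bu'$ takes values in $T_{k-1}$, and $\bv$ is holomorphic with $\bv|_{D_0}\notin T_{k-1}$.

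Differentiating in $x$ and reducing modulo $T_k$ gives $\bv|_{D_0}\in T_k$. So we may take $\bv$ to be a section of $T_k$. Differentiating in $y$ then gives $\bv_y|_{D_0}\in T_k$. Thus $\partial_y:Q_k\to Q_{k+1}$ has a kernel along $D_0$, that is, $\chi_k(\partial_y)$ vanishes on $D_0$. But $\calW(\partial_y)$ does not vanish on $D_0$. Hence $D_0\subset\Delta_k$ for every $k$.
\end{proof}

\begin{lemma}\label{lem:char}
Suppose that $D_0=\{u=0\}$ and $\ord_D\be_2>0$. Then $\wt(D)\geq(m-1)^2$. The same holds if $D_0=\{v=0\}$ and $\ord_D\be_1>0$.
\end{lemma}

\begin{proof}
Write $\vt_v=\gamma(v)u^r+\cdots$ with $\gamma\neq0$. We have $r\geq0$ and $\ord_D\vt_u\geq-1$. For $\alpha\neq0$ write $\be_1(\alpha)=c(v)u^\mu+\cdots$ with $c\neq0$. Since $\be_2(\alpha)$ has positive order, the second equation \eqref{eq:dirac} gives $\mu+r+1>0$ and
\[
\be_2(\alpha)=-\frac{\gamma c}{2(\mu+r+1)}\,u^{\mu+r+1}+\cdots .
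\]
The coefficient of $u^\mu$ in the first equation \eqref{eq:dirac} is now a linear first order differential equation for $c$, which depends on $\alpha$ only through $\mu$. So $\mu$ determines $c$ up to a constant. Hence $V$ has a basis $\alpha_1,\dots,\alpha_q$ with exponents $\mu_1<\dots<\mu_q$.

For $i\neq j$, the minor $\be_1(\alpha_i)\be_2(\alpha_j)-\be_1(\alpha_j)\be_2(\alpha_i)$ has order exactly $\mu_i+\mu_j+r+1$. Let $\bg_1,\bg_2$ be the rational sections of $T_1$ dual to $\alpha_1,\alpha_2$. By Cramer's rule, for $i\geq3$ the functions $\bg_1(\alpha_i),\bg_2(\alpha_i)\in K$ have orders $\mu_i-\mu_1$ and $\mu_i-\mu_2$. So $\bg_1,\bg_2$ is a local basis of $T_1$. These orders are integers, so they are at least $i-2$. Apply Lemma \ref{lem:weight} with $n_i=\max(0,i-2)$.
\end{proof}

\begin{proposition}\label{prop:sigma}
There is a finite set $\Sigma$ of horizontal curves of $S$, of degree $O(\eps)$ and containing the horizontal components of the discriminant of $\calW$, with the following property. If a horizontal curve $D\subset Z$ does not lie over $\Sigma$, then $\ord_D\lambda=0$ and one of the following holds:
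\begin{itemize}
\item[(0)] $Z\to S$ is unramified along $D$;
\item[(1)] $D=\{u=0\}$, the ramification index is $2$, $\lambda^3=-1$ on $D$, and $\log(-\lambda^3)$ is an odd function of $u^{1/2}$;
\item[(2)] $D=\{v=0\}$, the ramification index is $2$, $\lambda^3=1$ on $D$, and $\log(\lambda^3)$ is an odd function of $v^{1/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of the horizontal components of the discriminant and the curves of weight at least $\binom m2$. By \eqref{eq:plucker} its degree is $O(\eps)$. Let $D$ be a curve not over $\Sigma$. Note that $Z\to Y$ is unramified along $D$ if $\ord_D\lambda=0$.

Suppose first that $D_0$ is not characteristic. If $g\neq1$ in $G$ fixes the image of $D$ in $Y$ pointwise, Lemma \ref{lem:nonchar} applies to $g^*A-A$, a contradiction. So $Y\to S$ is unramified there. If $\lambda$ had a zero or a pole on $D$, then by \eqref{eq:CR} the same lemma would apply to $A'$ or to $A$. So (0) holds.

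Suppose next that $D_0=\{u=0\}$. The functions $a_v,a'_v$ are regular along $D$, and $\be_2=\lambda^{1/2}a_v=-\lambda^{-1/2}a'_v$. So Lemma \ref{lem:char} shows that $\ord_D\lambda=0$, and that $a_v$ does not vanish on $D$.

Assume that $D$ is ramified. Its inertia group contains no $3$--cycle, since a $3$--cycle multiplies $\lambda^2$ by a non--trivial root of unity. So it is generated by a transposition, and $A=\rho^kA'$ on $D$ for some $k$. By \eqref{eq:CR} we get $a_v=-\rho^k\lambda a_v$ on $D$, so $\lambda^3=-1$ there. Finally, the inertia generator preserves both foliations, so it inverts $\lambda^3$. This is case (1). In the same way $D_0=\{v=0\}$ leads to (0) or (2).
\end{proof}

\section{A differential equation for $\lambda$}\label{sec:eq}

\subsection{Small functions}
Call $\varphi\in K_1$ \emph{small} if $\hgt\varphi=O(\eps)$. Since $K_1/K$ has no horizontal ramification outside $\Sigma$, sums, products, quotients and derivatives of small functions are small.

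Say that a function on $Z$ \emph{has small poles on $\Sigma$} if the curves over $\Sigma$ contribute $O(\eps)$ to its height. This property is preserved by sums, products and derivatives, and it holds for every logarithmic derivative. It is not affected by enlarging $\Sigma$ by a set of degree $O(\eps)$, for the functions to which we apply it below.

Since $w=O(\eps)$, the characteristic foliations are spanned by vector fields $\partial_1,\partial_2$ whose coefficients with respect to $\partial_s,\partial_t$ are small. We add to $\Sigma$ the horizontal curves along which $\partial_1,\partial_2$ fail to be a basis of $T_S$.

We shall compute in the coordinates $u,v$. The quantities named below are coefficients of tensors of type $du^idv^j$. When we speak of their orders or heights, we mean those of their values on $\partial_1,\partial_2$. If $\varphi\,du^i$ is a tensor, so is $\varphi_v\,du^idv$. Its value is obtained from that of $\varphi$ by applying $\partial_2$ plus a small multiple of the identity, the multiplier being read off from $[\partial_1,\partial_2]$. The same holds with $u$ and $v$ exchanged. So these derivatives preserve both notions of smallness.

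Define
\[
h=\vt_u\vt_v,\quad P=\vt_u^2,\quad f_1=\frac{\vt_{uv}}{\vt_u},\quad f_2=\frac{\vt_{uv}}{\vt_v},\quad k_1=\partial_uf_1,\quad k_2=\partial_vf_2 .
\]
They all belong to $K_1$. The functions $\vt_u,\vt_v$ have small poles on $\Sigma$, and by Proposition \ref{prop:sigma} $h$ has no pole outside $\Sigma$. So $h$ is small, and we add its zeros to $\Sigma$. This is the last enlargement of $\Sigma$. Then $1/\vt_u=\vt_v/h$ and $1/\vt_v$ have small poles on $\Sigma$ as well.

Let $B_1,B_2$ be the sets of curves of types (1), (2) not lying over $\Sigma$. Since $h$ has order $0$ outside $\Sigma$, we have there
\begin{equation}\label{eq:orders}
(\ord_D\vt_u,\ord_D\vt_v)=
\begin{cases}
(-\frac12,\frac12)&\text{if }D\in B_1,\\
(\frac12,-\frac12)&\text{if }D\in B_2,\\
(0,0)&\text{otherwise.}
\end{cases}
\end{equation}
Moreover $\lambda^3+1$ has order exactly $\frac12$ on $B_1$, and $\lambda^3-1$ has order exactly $\frac12$ on $B_2$.

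Outside $\Sigma$, the function $f_1=P_v/2P$ has poles only on $B_2$, where it is $1/(2v)$ plus a regular function. So $k_1$ is regular outside $\Sigma$. It has small poles on $\Sigma$, because $f_1$ is a logarithmic derivative. Hence \emph{$k_1$ is small}, and by symmetry \emph{so is $k_2$}.

\subsection{Degree estimates}
Put $b=\deg B_1$ and $\eta=\hgt\lambda$. By \eqref{eq:orders},
\begin{equation}\label{eq:b}
\deg B_2=b+O(\eps),\qquad \hgt P=b+O(\eps).
\end{equation}
If $\bg_1,\bg_2$ is a local basis of $T_1$, then $A=\bg_1\gamma_1+\bg_2\gamma_2$ with $\gamma_1,\gamma_2$ holomorphic $1$--forms on $Y$. The products $\gamma_1\wedge\gamma_2$ define, near the preimage of $\ell$, a holomorphic section $\varpi$ of $K_Y\otimes\det T_1$. By the Riemann--Hurwitz formula over $\ell$,
\begin{equation}\label{eq:varpi}
\sum_D\deg D\cdot\ord_D\varpi=\tfrac12(\deg B_1+\deg B_2)-\delta+O(\eps)=b-\delta+O(\eps).
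\end{equation}
The corresponding section for $A'$ is $-\lambda^2\varpi$, and it is holomorphic too. Therefore
\begin{equation}\label{eq:eta}
2\eta+\delta\leq b+O(\eps).
\end{equation}
Recall that $\delta=q\eps$. So, for large $q$, \eqref{eq:b} and \eqref{eq:eta} show that \emph{$P$ is not small}. Next put
\[
\tau=\frac{\lambda^3-1}{\lambda^3+1}=\tanh\tfrac32\vt,\qquad \zeta=\frac{\tau}{\vt_u}\in K_1 .
\]
The function $\tau$ has height $3\eta$, and poles of order $\frac12$ on $B_1$. The function $\zeta$ has order $0$ on $B_1$ and on $B_2$. Using \eqref{eq:orders} and \eqref{eq:eta} we get
\begin{equation}\label{eq:zeta}
b\leq6\eta,\qquad \hgt\zeta\leq3\eta-\tfrac12b+O(\eps)\leq b-\tfrac32\delta+O(\eps).
\end{equation}

\subsection{The equation}

\begin{proposition}\label{prop:psi}
The rational function $\psi=\vt_{uv}/(\vt_u\vt_v)$ on $Z$ satisfies
\[
d\psi=(c-\psi^2)\,d\vt
\]
for some $c\in\bbC$.
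\end{proposition}

\begin{proof}
From the definitions,
\[
f_2=\frac{f_1P}{h},\qquad \frac{P_v}P=2f_1,\qquad \frac{P_u}P=2\Big(\frac{h_u}h-f_2\Big),\qquad k_1+k_2=(\log h)_{uv}.
\]
Expanding $k_2=\partial_v(f_1P/h)$ gives
\[
\partial_vf_1=\frac{k_2h}P-2f_1^2+f_1\frac{h_v}h .
\]
We differentiate this with respect to $u$, and use $\partial_uf_1=k_1$ and the relations above. The result is
\begin{equation}\label{eq:compat}
h\Big(\frac{k_1}h\Big)_v=\frac{h^2}P\Big(\frac{k_2}h\Big)_u+3(k_2-k_1)f_1 .
\end{equation}

Suppose first that $k_1=k_2$. Since $P$ is not small, \eqref{eq:compat} forces both derivatives of $k_1/h$ to vanish. So $k_1=k_2=ch$ with $c\in\bbC$. From $\psi=f_1/\vt_v=f_2/\vt_u$ we obtain $\psi_u=(c-\psi^2)\vt_u$ and $\psi_v=(c-\psi^2)\vt_v$, as required.

Suppose now that $k_1\neq k_2$. Then \eqref{eq:compat} gives $f_1=\sigma_0+\sigma_1/P$ with $\sigma_0,\sigma_1$ small. Since $d\tau=\frac32(1-\tau^2)d\vt$ and $\tau^2=P\zeta^2$, we have
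\[
\zeta_v=\frac{3h}{2P}-\frac32h\zeta^2-f_1\zeta ,
\]
that is,
\[
\tfrac32h-\sigma_1\zeta=P\big(\zeta_v+\sigma_0\zeta+\tfrac32h\zeta^2\big).
\]
Along $B_2$ the functions $\zeta,\zeta_v,h$ are regular and $P$ has order $1$. So the right side vanishes on every curve of $B_2$ that is not a pole of $\sigma_0$. These curves have total degree $b+O(\eps)$. By \eqref{eq:zeta}, the left side has height at most $b-\frac32\delta+O(\eps)$. For large $q$ it must vanish identically. Hence $\zeta=3h/(2\sigma_1)$ is small, and $\tau^2=P\zeta^2$ is not.

We now have two expressions for $f_2$. From $f_2=f_1P/h$ and from $\vt_v=h\zeta/\tau$ we get, respectively,
\[
f_2=\frac3{2\zeta}+\frac{\sigma_0}{h\zeta^2}\,\tau^2,\qquad
f_2=\frac{(h\zeta)_u}{h\zeta}-\frac3{2\zeta}+\frac3{2\zeta}\,\tau^2 .
\]
Both are linear in $\tau^2$ with small coefficients, so the coefficients agree. Thus $f_2=\frac3{2\zeta}(1+\tau^2)$, and $\psi=f_2/\vt_u=\frac32(\tau+\tau^{-1})$. This function satisfies $d\psi=(9-\psi^2)d\vt$.
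\end{proof}

The function $\psi$ has poles of order $\frac12$ on $B_1$ and on $B_2$. So $\hgt\psi\geq b-O(\eps)$, which exceeds $2\eta$ by \eqref{eq:eta}. We have $c\neq0$, since otherwise $d\lambda/\lambda=d(1/\psi)$ would have no residues. Put
\[
\Lambda=\frac{\psi+\sqrt c}{\psi-\sqrt c},\qquad \kappa=2\sqrt c .
\]
Then $d\log\Lambda=\kappa\,d\log\lambda$. Comparing residues, $\kappa$ is rational, and we choose the square root so that $\kappa>0$. As $\kappa\eta=\hgt\Lambda=\hgt\psi$, we get $\kappa>2$.

Replace $Z$ by a smooth model of $\bbC(Z)(\theta)$, where $\theta^2=\Lambda$, and put $\Theta=\operatorname{artanh}\theta$. As a function of $\vt$, it satisfies
\[
\Theta'=\frac\kappa2\,\frac{\theta}{1-\theta^2},\qquad \frac{\Theta''}{\Theta'}=\frac\kappa2\,\frac{1+\theta^2}{1-\theta^2}=-\psi .
\]
Hence $\Theta_{uv}=0$. This means that the rational $1$--forms
\[
\omega_1=\Theta'\vt_u\,du,\qquad \omega_2=-\Theta'\vt_v\,dv
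\]
on $Z$ are closed. Their local primitives $x,y$ are characteristic coordinates, and we can arrange that $x-y=\Theta$. Then $\vt=\frac2\kappa\log\tanh(x-y)+\text{const}$, and \eqref{eq:laplace} becomes
\begin{equation}\label{eq:EPD}
a_{xy}=\frac{2\beta}{\sinh 2(x-y)}\,(a_x-a_y),\qquad \beta=\frac1\kappa\in\big(0,\tfrac12\big).
\end{equation}

\section{The zeros of $\lambda$}\label{sec:zeros}

\subsection{Homogeneous solutions}
At $x=y=0$, the leading part of \eqref{eq:EPD} is the Euler--Poisson--Darboux equation $(x-y)a_{xy}=\beta(a_x-a_y)$. The function $x^\nu\varphi(y/x)$ solves it if and only if
\begin{equation}\label{eq:hyp}
z(1-z)\varphi''+\big((1-\nu-\beta)-(1-\nu+\beta)z\big)\varphi'+\beta\nu\varphi=0 .
\end{equation}
This is the hypergeometric equation with parameters $(-\nu,\beta;1-\nu-\beta)$.

\begin{lemma}\label{lem:schwarz}
If \eqref{eq:hyp} has a non--zero algebraic solution, then
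\[
\nu\in\bbZ\ \cup\ (\bbZ-2\beta)\ \cup\ \big(\tfrac1{60}\bbZ-\beta\big).
\]
\end{lemma}

\begin{proof}
The hypergeometric equation with parameters $(p_1,p_2;p_3)$ has reducible monodromy only if one of $p_1,p_2,p_3-p_1,p_3-p_2$ is an integer (see \cite{BH}). Since $\beta\notin\bbZ$, this gives the first two sets.

If the monodromy is irreducible, all solutions are algebraic. The projective monodromy group is then dihedral, $A_4$, $S_4$ or $A_5$. It is generated by the local monodromies at $0$ and $\infty$. Both have exponent difference $\pm(\nu+\beta)$, so both have the order of $\nu+\beta$ in $\bbC/\bbZ$. In a dihedral group two generators cannot both be rotations, so this order is $2$. In the other three groups it is at most $5$.
\end{proof}

\subsection{Orders of vanishing}
Let $D\subset Z$ be a horizontal curve on which $\lambda$ vanishes. It lies over $\Sigma$. Let $e_D\geq0$ be the largest order of pole along $D$ of the coefficients of $\vt_udu$ and $\vt_vdv$ with respect to $ds,dt$. Then $\sum\deg D\cdot e_D=O(\eps)$.

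Let $\mathcal D$ be the set of those $D$ for which $n_D:=\ord_D\lambda-e_D$ is positive. Then
\begin{equation}\label{eq:nD}
\sum_{D\in\mathcal D}\deg D=O(\eps),\qquad \sum_{D\in\mathcal D}\deg D\cdot n_D\geq\eta-O(\eps).
\end{equation}
Let $D\in\mathcal D$. We have $\ord_D\theta=\frac\kappa2\ord_D\lambda\geq\ord_D\lambda$. So $\omega_1,\omega_2$ are regular along $D$ and restrict to zero on it. Their primitives $x,y$ that vanish on $D$ have order at least $n_D$.

\begin{proposition}\label{prop:vanish}
For each $D\in\mathcal D$, the space $V$ has a basis $\alpha_1,\dots,\alpha_q$ such that, at a general point of $D$, the form $A(\alpha_i)$ has a primitive of order at least $(i/124-1)\,n_D$.
\end{proposition}

The proof rests on the following globalization of the coordinates $x,y$.

\begin{claim}\label{cl:proper}
After blowing up $Z$, the map $(x,y)$ extends to a proper surjective holomorphic map from a connected neighbourhood $\calU$ of $D$ onto a ball $\bbB\subset\bbC^2$ centred at the origin.
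\end{claim}

\begin{proof}[Proof of Claim \ref{cl:proper}]
Blow up so that $\theta$ is a morphism to $\bbP^1$, and so that $\theta^{-1}(0)$ and the poles of $\omega_1$ form a simple normal crossing divisor. In adapted local coordinates, $\omega_1=dR+\sum c_i\,dz_i/z_i$ with $R$ meromorphic. Blowing up further, we may assume that these functions $R$ have no points of indeterminacy.

Consider the union of the components of $\theta^{-1}(0)$ along which $\omega_1$ is regular and restricts to zero. Let $\calN$ be its connected component containing $D$. No polar curve of $\omega_1$ meets a curve of $\calN$, because the restriction of $\omega_1$ to the latter would then have a pole. So $\omega_1$ is holomorphic near $\calN$. Its local primitives that vanish on $\calN$ glue to a function $x$. Put $y=x-\operatorname{artanh}\theta$.

On any other component of $\theta^{-1}(0)$ that meets $\calN$, the function $x$ is not constant. So the compact set $\calN$ is a connected component of the fibre of $(x,y)$ over the origin. Therefore $(x,y)$ maps a suitable neighbourhood of $\calN$ properly to a small ball. It is onto because $dx\wedge dy\neq0$.
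\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
Write $A=a_xdx+a_ydy$ on $\calU$. The components of $a_x,a_y$ are meromorphic on $\calU$. So they generate a finite extension $\mathcal M$ of the field of meromorphic functions on $\bbB$. Shrinking $\bbB$, we may assume that all its branch curves pass through the origin.

We first show that $\mathcal M$ is branched only over $xy(x-y)=0$. Any other curve through the origin is, at a general point, non--characteristic for \eqref{eq:EPD}, and the equation is regular there. Take coordinates $z_1,z_2$ in which the curve is $z_1=0$. By \eqref{eq:EPD}, the pair $\mathbf w=(a_x,a_y)$ satisfies a system
\[
\partial_{z_1}\mathbf w=M\,\partial_{z_2}\mathbf w+M'\mathbf w
\]
with holomorphic matrices $M,M'$. Suppose that some exponent of $z_1$ in the Puiseux series of $\mathbf w$ is not a non--negative integer, and let $\mu$ be the least one. Then $z_1^{\mu-1}$ occurs on the left side but not on the right. So $\mathbf w$ is holomorphic, as asserted.

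Let $\hat\bbB$ be the normalization in $\mathcal M$ of the blow--up of $\bbB$ at the origin. It is branched over a normal crossing divisor, so it has only cyclic quotient singularities. The complement of the three lines in $\bbB$ retracts onto a circle bundle over the exceptional line minus three points. Hence the exceptional curve $E$ of $\hat\bbB$ is irreducible. The form $A$ descends to $\hat\bbB$. It is holomorphic on the smooth locus, since it is holomorphic on $\calU$ and $\calU\to\bbB$ is proper.

Fix a general point of $E$. For $\alpha\neq0$, a suitable local primitive of $A(\alpha)$ there has the form
\[
x^\nu\varphi(y/x)+(\text{higher powers of }x),
\]
where $\nu=\nu(\alpha)\geq0$, $\varphi\neq0$, and $\varphi$ is non--constant if $\nu=0$. By \eqref{eq:EPD}, $\varphi$ solves \eqref{eq:hyp}. If $\nu>0$, then $\nu x^\nu\varphi$ is the leading term of the meromorphic function $xa_x(\alpha)+ya_y(\alpha)$. So a power of $\varphi$ is meromorphic on the compact curve $E$, and $\varphi$ is algebraic.

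By Lemma \ref{lem:schwarz}, $\nu$ takes at most $62(T+1)$ values in any interval $[0,T]$. For each value, the leading terms span a space of dimension at most $2$. So $V$ has a basis $\alpha_1,\dots,\alpha_q$ with $\nu(\alpha_i)\geq i/124-1$.

It remains to pass from $E$ to $D$. If $\nu=\nu(\alpha)=0$ there is nothing to prove. If $\nu>0$, then $A(\alpha)$ restricts to zero on $E$. Its local primitives exist also at the quotient singularities, and those that vanish on $E$ glue to a holomorphic function $a(\alpha)$ near $E$. This function vanishes along $E$ to the same order as $\|(x,y)\|^\nu$. Since $\hat\bbB$ is normal and $E$ is the whole exceptional curve, $|a(\alpha)|\leq C\,\|(x,y)\|^\nu$ near $E$ for some $C$. Pulling back to $\calU$, we get $\ord_Da(\alpha)\geq\nu\,n_D$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Let $D\in\mathcal D$, and let $z_1,z_2$ be local coordinates on $S$ in which the image of $D$ is $z_1=0$. Write $A=\bg_1\gamma_1+\bg_2\gamma_2$ as before, and express all forms in the frame $dz_1/z_1,dz_2$.

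By Proposition \ref{prop:vanish}, the coefficients of $A(\alpha_i)$ have order at least $(i/124-1)n_D$. Those of $\gamma_1,\gamma_2$ have order at least $0$. The coefficient of $\gamma_1\wedge\gamma_2$ has order at most $\ord_D\varpi+1$. By Cramer's rule,
\[
\ord_D\bg_j(\alpha_i)\geq\Big(\frac i{124}-1\Big)n_D-\ord_D\varpi-1 .
\]
So Lemma \ref{lem:weight} gives
\[
\wt(D)\geq\Big(\frac{m^2}{62}-2m\Big)n_D-2m\ord_D\varpi-m(m+1).
\]
We multiply by $\deg D$ and sum over $\mathcal D$. By \eqref{eq:plucker}, \eqref{eq:varpi} and \eqref{eq:nD},
\[
\Big(\frac{m^2}{62}-2m\Big)\big(\eta-O(\eps)\big)\leq m\delta+2m\big(b+O(\eps)\big)+O(m^2\eps).
\]
By \eqref{eq:eta} and \eqref{eq:zeta}, both $b$ and $\delta=q\eps$ are $O(\eta)$. So the right side is $O(m\eta)$, while for large $q$ the left side is at least $m^2\eta/200$. As $\eta\geq b/6>0$, this gives $m=O(1)$.

Hence the second case of Proposition \ref{prop:phi} cannot occur when $q$ exceeds an absolute constant. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:plane}. \qed

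\section{Applications and an example}\label{sec:appl}

We first complete Pompilj's theorem. It states that a triple plane with an irrational pencil is either composed with that pencil or Cremona equivalent to an \emph{exceptional example} \cite{P}, \cite[Thm.~1]{CM}. The latter are the pull--backs, by dominant rational self--maps of the plane, of the natural triple cover of the dual plane by the symmetric square of a smooth cubic.

\begin{corollary}
An irregular non--cyclic triple plane is of one of the following types:
\begin{itemize}
\item[(i)] it is composed with a pencil;
\item[(ii)] it has $q=1$ and is Cremona equivalent to an exceptional example;
\item[(iii)] it has Albanese dimension $2$, and $q\leq q_0$.
\end{itemize}
\end{corollary}

\begin{proof}
If $q=1$, apply Pompilj's theorem to the Albanese pencil. If $q\geq2$ and (i) fails, we are in the second case of Proposition \ref{prop:phi}, and $q\leq q_0$. The differential of the Albanese map is $\frac13A\circ(1+\Phi)$. It has rank $2$, because $\det(1+\Phi)=1-\lambda^2\neq0$.
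\end{proof}

\begin{corollary}
Let $X$ be a smooth projective surface of Albanese dimension $2$ with $q(X)>q_0$. If $\Alb(X)$ is not isogenous to a power of $E_0$, then the degree of irrationality of $X$ is at least $4$.
\end{corollary}

\begin{proof}
Degree $3$ is excluded by Theorem \ref{thm:main}. On a double plane the wedge product of two holomorphic $1$--forms is invariant, hence zero.
\end{proof}

Products of two hyperelliptic curves show that $4$ is the best possible value.

\begin{corollary}\label{cor:rigid}
Let $\calA$ be an abelian variety of dimension greater than $q_0$, not isogenous to a power of $E_0$. Consider an irreducible family of curves in $\calA$ whose general member is irreducible, generates $\calA$, and has trigonal normalization. Then the general members are translates of one another.
\end{corollary}

\begin{proof}
We may assume that the family is parametrized by a curve $\Gamma$. Let $X\to\Gamma$ be a smooth model of its total space, with the map $\phi:X\to\calA$. The general fibre has genus greater than $4$, so its $g^1_3$ is unique. By Tsen's theorem, this series defines a map $X\dashrightarrow\bbP^1\times\Gamma$ of degree $3$.

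The connected kernel of $\Alb(X)\to J(\Gamma)$ surjects onto $\calA$. So we are in case (i) of Theorem \ref{thm:main}, and $\Alb(X)\to J(\Gamma)\times J(\Gamma_0)$ is an isogeny. Hence, for some $n>0$, the map $n\phi$ is the sum of a map from $\Gamma$ and a map $\phi_0$ from $\Gamma_0$. The general members of the family are thus translates of components of $[n]^{-1}\phi_0(\Gamma_0)$. There are finitely many such components, and the family is irreducible.
\end{proof}

\begin{example}\label{ex:nine}
Consider the curves
\[
C_t:\quad s^N=z(z-1)(z-t),
\]
of the kind studied by Catanese and Dettweiler \cite{CD}. The function $s$ makes them non--cyclic triple covers of $\bbP^1$. Their holomorphic forms are spanned by the $z^idz/s^j$ with $0<j<N$ and $0<i+1<3j/N$. So the Hodge form is definite on the $j$--th eigenspace of $H^1(C_t,\bbC)$ whenever $j/N\notin(\frac13,\frac23)$.

Take $N=60$. All reduced fractions in $(0,1)$ with denominator $3$, $4$, $6$ or $10$ satisfy this condition. The corresponding eigenspaces form a rational variation of Hodge structure with $h^{1,0}=1+2+2+4=9$. Its monodromy is discrete and unitary, hence finite. After a finite base change we obtain a cover as in Theorem \ref{thm:main} with $q\geq9$.

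This cover is not composed with a pencil. Otherwise the forms $dz/s^{54}$, $z\,dz/s^{54}$, $dz/s^{50}$ and $dz/s^{45}$ would come from a fixed curve $\Gamma_0$. Their ratios generate $\bbC(C_t)$, so $C_t$ would be isomorphic to $\Gamma_0$. But $C_t$ covers the Legendre curve of parameter $t$, which varies in moduli.
\end{example}

\begin{remark}
For arbitrary $N$, the definite eigenspaces in Example \ref{ex:nine} give a unitary flat subbundle of the Hodge bundle, of rank about $2N/3$. So Theorem \ref{thm:main} becomes false if the relative irregularity is replaced by the rank of the unitary flat summand. This explains why the proof needs a finiteness statement such as Lemma \ref{lem:schwarz}.

For triple planes the optimal constant may be much smaller than for ruled surfaces: all the triple planes of Albanese dimension $2$ that we know have $q=2$.
\end{remark}

\end{document}
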